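\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Pontryagin rings of moduli spaces of holomorphic bundles
over a Riemann surface modulo rational equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}[prop]{LEMMA}
\newtheorem{cor}[prop]{COROLLARY}
\newtheorem{thm}[prop]{THEOREM}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mnd}{\mathcal{M}(n,d)}
\newcommand{\und}{\mathcal{U}(n,d)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
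\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\section{Introduction}
Let $\mnd$ be the moduli space of stable holomorphic bundles with rank
$n\geq 2$, degree $d$ coprime to $n$ and fixed determinant on a compact
Riemann surface $\Sigma$ of genus $g\geq 2$. Its cohomology ring is by
now well understood. Atiyah and Bott \cite{AB} found generators
$a_r,b_r^k,f_r$ for it. The intersection pairings of these generators
were predicted by Witten \cite{W} and established by Jeffrey and Kirwan
\cite{JK}, and a complete set of relations was given by Earl and Kirwan
\cite{EK2}. This paper is about the Chow ring $CH^*(\mnd)$, which is
much larger, and in which a cohomological relation need not hold.

Throughout, Chow rings have {\em integer} coefficients and are graded by
codimension, while cohomology has rational coefficients.

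Let $V$ be a universal bundle on $\mnd\times\Sigma$ and let $V_y$ be its
restriction to $\mnd\times\{y\}$. Let $\cA$ be the ring of symmetric
polynomials in $\Z[X_1,\dots,X_n]$ which are unchanged when the same
constant is added to every $X_i$. Evaluating $p\in\cA$ on the Chern
roots of $V_y$ gives a class
\[
p(y)\in CH^*(\mnd)
\]
which does not depend on the choice of $V$. For fixed $y$ these classes
form a subring $R_y$. We write $R$ for the subring generated by all the
$R_y$. If $K$ is a reduced canonical divisor and $T$ is the tangent
bundle of $\mnd$, then multiplication by a section defining $K$ gives an
exact sequence $0\to T^*\to\bigoplus_{y\in K}\End_0V_y\to T\to 0$. Hence
\begin{equation}\label{pont}
c(T\oplus T^*)=\prod_{y\in K}c(\End V_y),
\end{equation}
and $R$ contains the {\em Pontryagin ring}, by which we mean the subring
of $CH^*(\mnd)$ generated by the Chern classes of $T\oplus T^*$.

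For a symmetric polynomial or power series $p$, let $[p]\in H^*(\mnd)$
be obtained by setting $X_1+\dots+X_n=0$ and replacing the $r$th
elementary symmetric function by $a_r$. Here $a_r=c_r(V_y)$, with $V$
formally twisted so that $c_1(V_y)=0$. For $p\in\cA$ the cohomology
class of $p(y)$ is $[p]$. Let $\bar R$ be the $\Q$-algebra generated by
$a_2,\dots,a_n$, and put
\[
e=n(n-1)(g-1).
\]
Earl and Kirwan \cite[Thms. 1, 2 and 7]{EK} proved that $\bar R$ is zero
in cohomological degrees above $2e$ and non-zero in degree $2e$. Our
first two results say that every relation in $\bar R$, of whatever
degree, holds in the integral Chow ring at each point of $\Sigma$, and
that the vanishing above codimension $e$ persists when different points
are mixed.

\begin{thm}\label{inj}
For every $y\in\Sigma$ the cycle class map $R_y\to H^*(\mnd)$ is
injective. In particular $R_y$ has no torsion.
\end{thm}

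\begin{thm}\label{van}
The ring $R$, and hence the Pontryagin ring in $CH^*(\mnd)$, is zero in
every codimension greater than $n(n-1)(g-1)$.
\end{thm}

Modulo torsion we can find all the relations in $R$. Fix $o\in\Sigma$
and take indeterminates $t_k(y)$ for $k\geq 1$ and $y\in\Sigma$, with
$t_k(o)=0$. Let $\cZ$ be the quotient of the polynomial ring $\Z[t]$ in
these indeterminates by the relations
\[
\sum_j m_j\,t_{k_1}(y_{j1})\cdots t_{k_s}(y_{js})=0
\quad\mbox{whenever}\quad
\sum_j m_j\,(y_{j1},\dots,y_{js})=0\mbox{ in }CH_0(\Sigma^s).
\]
Thus $\cZ$ is built from zero-cycles on the powers of $\Sigma$ and does
not involve $n$ or $d$.

\begin{thm}\label{all}
There is an injective ring homomorphism $R\otimes\Q\to\bar R\otimes\cZ$
given by
\[
p(y)\mapsto\Big[p\Big(X_1+\sum_{k\geq1}t_k(y)X_1^k,\ \dots,\
X_n+\sum_{k\geq1}t_k(y)X_n^k\Big)\Big].
\]
\end{thm}

Two consequences of this description show that Theorem \ref{van} cannot
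be reduced to Theorem \ref{inj}. The first computes the highest non-zero
piece $R^e$ of $R$. We write $\Sigma^{(k)}$ for the $k$th symmetric
power of $\Sigma$.

\begin{thm}\label{top}
If $n\geq3$ then $R^e\otimes\Q\cong CH_0(\Jac\Sigma)\otimes\Q$. If $n=2$
then $R^{2k}\otimes\Q\cong CH_0(\Sigma^{(k)})\otimes\Q$ for
$0\leq k\leq g-1$.
\end{thm}

\begin{thm}\label{FP}
The cycle class map is injective on the Pontryagin ring in $CH^*(\mnd)$
if and only if the cycle
\[
\xi=K\times K-(2g-2)\Delta_*K\in CH_0(\Sigma\times\Sigma)
\]
is zero, where $\Delta$ is the diagonal embedding.
\end{thm}

The condition is the same for all $n$ and $d$. The cycle $\xi$ is the
Faber--Pandharipande cycle. It vanishes when $K$ is linearly equivalent
to a multiple of a point, for instance when $\Sigma$ is hyperelliptic.
Green and Griffiths \cite{GG} showed that it is non-zero for a very
general curve of genus $g\geq4$. We do not determine the torsion
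subgroup of the whole ring $R$ in codimensions at most $e$.

In cohomology, the vanishing theorem for $n=2$ is a conjecture of
Newstead and Ramanan \cite{N} which was settled by Thaddeus \cite{T1}
and Kirwan \cite{K}, and the case $n=3$ is due to Earl \cite{E}. Since
\cite{EK} it has been refined in terms of the Chern filtration by Lim,
Moreira and Pi \cite{LMP}, and extended to parabolic bundles by Gamse
and Weitsman \cite{GW} and, with the optimal bound, by Moreira
\cite{Mo}. Teleman and Woodward \cite{TW} proved the companion
conjecture for Chern classes. Schiffmann and Vasserot \cite{SV} have
recently computed the Hilbert series of the analogue of $\bar R$ for the
twisted character variety. All of these results are cohomological.

Our proofs rest on a formula (Theorem \ref{comp}) for pairings with
values in the Chow ring of an auxiliary variety. It converts them, by a
change of variables in the Chern roots and without denominators, into
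ordinary intersection numbers. Witten \cite{W} used a change of
variables of this kind for the numerical pairings. We prove the formula
by induction on the rank, using wall-crossing, Hecke transformations and
Weyl antisymmetry for parabolic bundles. This scheme of induction is due
to Szenes and Trapeznikova \cite{ST} and Moreira \cite{Mo}, following
\cite{JK,TW}. To pass from pairings to relations we use the class of the
diagonal, as in the work of Ellingsrud and Str{\o}mme \cite{ES} and
Beauville \cite{B}.

\section{A comparison formula for the intersection pairings}
In this section $n\geq1$ and $d$ are arbitrary. Fix a finite set
$P\subset\Sigma$ which has at least three elements and contains $o$ and
the points of $K$. Put $m_y=2$ for $y\in K$ and $m_y=1$ for the other
points of $P$. Any projection with fibre $\Sigma$ is denoted by $\pi$.

A parabolic bundle will mean a bundle $V$ of rank $n$ and degree $d$
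with a full flag $0=V_{y,0}\subset\dots\subset V_{y,n}=V_y$ at each
$y\in P$. We set $L_{y,i}=V_{y,i}/V_{y,i-1}$. A {\em weight} is a
collection $\mu$ of real numbers with
\[
\mu_{y,1}<\dots<\mu_{y,n}<\mu_{y,1}+1\quad(y\in P),\qquad
\sum_{y,i}\mu_{y,i}=d.
\]
For a subbundle $V'$ let $I_y$ be the set of $i$ such that
$V'_y\cap V_{y,i}\neq V'_y\cap V_{y,i-1}$. Then $V$ is $\mu$-stable if
$\deg V'<\sum_y\sum_{i\in I_y}\mu_{y,i}$ for all proper non-zero $V'$.
A {\em wall} is a hyperplane $\sum_y\sum_{i\in I_y}\mu_{y,i}=d'$, where
$d'\in\Z$ and the sets $I_y$ have a common size $n'$ with $0<n'<n$. The
wall determines these data up to taking complements. If $\mu$ lies on no
wall, the $\mu$-stable bundles have a smooth projective fine moduli
space $M_\mu$ (see \cite{MS,BH} and \cite[\S7]{T2}). We normalise its
universal bundle $V$ by requiring $L_{o,1}$ to be trivial. When $n=1$ we
have $M_\mu=\Pic^d\Sigma$.

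Let $S$ be a smooth connected projective variety. For a smooth variety
$M$ and $E\in K^0(M\times\Sigma)$ we consider classes
$\Phi(E)\in CH^*(M\times S)\otimes\Lambda_0$ of two types.
\begin{itemize}
\item[(a)] Given $W\in K^0(\Sigma\times S)$ of rank $r$, let
$\Lambda_0=\Z[\epsilon_1,\epsilon_2,(\epsilon_1+r\epsilon_2)^{-1}]$ and
\[
\Phi(E)=c(\pi_!E)(\epsilon_1)\cdot c(\pi_!(E\otimes W))(\epsilon_2),
\]
where $c(\cdot)(\epsilon)$ is the Chern polynomial.
\item[(b)] Given a polynomial $Q(x)=\sum_{k\geq1}Q_kx^k/k!$ over
$CH^*(\Sigma\times S)\otimes\Q$ which is congruent to $x^2/2$ modulo
classes of positive codimension, let $\Lambda_0=\Q$ and
\[
\Phi(E)=\exp\pi_*\sum_kQ_k\ch_k(E).
\]
\end{itemize}
In both cases $\Phi(E+E')=\Phi(E)\Phi(E')$. Let $\Psi$ be the class of
the same type obtained by replacing $W$ or $Q$ with the pull-back to
$\Sigma\times S$ of its restriction to $\{o\}\times S$. Put
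$\Lambda=CH^*(S)\otimes\Lambda_0$ and let $\mathfrak a$ be the nilpotent
ideal $CH^{>0}(S)\otimes\Lambda_0$. The advantage of $\Psi$ is that
$\Psi(E)$ lies in the image of $CH^*(M)\otimes\Lambda$.

For a line bundle $L$ on $M$ we have
$\Phi(L\boxtimes\cO_y)=U_y(c_1(L))$, where $U_y\in\Lambda[[x]]$ is the
restriction to $\{y\}\times S$ of
\[
U(x)=(1+\epsilon_1x)\sum_jc_j(W)\epsilon_2^j(1+\epsilon_2x)^{r-j}
\qquad\mbox{or}\qquad U(x)=\exp Q'(x)
\]
respectively. The corresponding series for $\Psi$ is $U_o$ at every
point. Now $U\equiv U_o$ modulo classes of positive codimension, and
$U_o(0)$ and $U_o'(0)$ are units. By successive approximation there is
therefore a unique power series $\phi(x)$ over
$CH^*(\Sigma\times S)\otimes\Lambda_0$, congruent to $x$ modulo classes
of positive codimension, such that $U(\phi(x))=U_o(x)$. Its restrictions
satisfy
\begin{equation}\label{phi}
U_y(\phi_y(x))=U_o(x),\qquad\phi_o(x)=x.
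\end{equation}

Let $\Lambda_n$ be the ring of power series over $\Lambda$ in variables
$x_{y,i}$ ($y\in P$, $1\leq i\leq n$), and let $h\mapsto h^\phi$ be its
automorphism $x_{y,i}\mapsto\phi_y(x_{y,i})$. Write $V\tw z$ for the
twist of $V$ by a line bundle whose first Chern class is a formal
variable $z$. The pairings we shall study are
\[
I_\mu(h,\Phi)=\int_{M_\mu}h\big(z+c_1(L_{y,i})\big)\,\Phi(V\tw z)
\ \in\Lambda[[z]]\qquad(h\in\Lambda_n),
\]
where $\int_{M_\mu}$ is push-forward along $M_\mu\times S\to S$. The two
lemmas which follow apply equally to $\Phi$ and to $\Psi$.

\begin{lem}\label{hecke}
Let $y\in P\setminus\{o\}$.

{\rm(i)} Let $\mu^+$ be the weight obtained from $\mu$ by replacing its
entries at $y$ with $\mu_{y,2},\dots,\mu_{y,n},\mu_{y,1}+1$, and let
$\gamma$ be the cyclic substitution $x_{y,i}\mapsto x_{y,i+1}$. Then
\[
I_{\mu^+}(h,\Phi)=I_\mu\big(U_y(x_{y,1})\,\gamma h,\Phi\big).
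\]

{\rm(ii)} For each $d$ and each $i<n$ there is a weight $\mu$,
independent of $\Phi$, such that $I_\mu(h,\Phi)=0$ whenever $h$ is
symmetric in $x_{y,i}$ and $x_{y,i+1}$.
\end{lem}
\pf (i) Let $V^+\subset V(y)$ be the inverse image of $V_{y,1}(y)$.
Its fibre at $y$ has a flag with successive quotients
$L_{y,2},\dots,L_{y,n},L_{y,1}$. The degree of a subbundle increases by
one if $1\in I_y$ and is unchanged otherwise. So $V\mapsto V^+$ is an
isomorphism $M_\mu\cong M_{\mu^+}$ which respects the normalisation, and
$V^+=V+L_{y,1}\boxtimes\cO_y$ in K-theory.

(ii) No wall contains the face $\mu_{y,i}=\mu_{y,i+1}$ of the space of
weights, because on this face the entries at $o$ can still be varied.
Take $\mu$ close to a general point of the face. Then stability does not
depend on $V_{y,i}$, and forgetting $V_{y,i}$ makes $M_\mu$ a
$\PP^1$-bundle. The integrand is pulled back from the base of this
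bundle, so its push-forward is zero. \done

Now let $\mu_0$ lie on exactly one wall, given by sets $I_y$ of size
$n'$ with complements $J_y$ of size $n''$. We may assume $1\in I_o$, and
we let $l$ be the least element of $J_o$. The entries of $\mu_0$ indexed
by the $I_y$ and by the $J_y$ are weights $\mu'$ and $\mu''$ which lie
on no walls. The variables $x_{y,i}$ are correspondingly divided into
two blocks. Integration over $M_{\mu'}\times M_{\mu''}$, with formal
variable $z$ on the first factor and $z+w$ on the second, gives a map
\[
I_{\mu',\mu''}(\,\cdot\,,\Phi):\Lambda_n\to\Lambda[[z,w]].
\]
It sends a product $h'h''$ of series in the two blocks to
$I_{\mu'}(h',\Phi)(z)\,I_{\mu''}(h'',\Phi)(z+w)$. It is linear over
$\Lambda[[z,w]]$ if we identify $z$ with $x_{o,1}$ and $z+w$ with
$x_{o,l}$. Let $\mathfrak n\subset\Lambda_n$ be the ideal generated by
the series with coefficients in $\mathfrak a$ and by the differences of
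variables in the same block. The map vanishes on $\mathfrak n^N$ for
large $N$, so it extends to the ring
\begin{equation}\label{ring}
(\Lambda_n/\mathfrak n^N)[w^{-1}].
\end{equation}
The polynomial
\[
\cD_{IJ}=\prod_{y\in P}\ \prod_{i\in I_y,\,j\in J_y}(x_{y,j}-x_{y,i})^{m_y}
\]
is a power of $w$ modulo $\mathfrak n$, and so is invertible in
(\ref{ring}).

\begin{lem}\label{wall}
If $\mu_+$ and $\mu_-$ are close to $\mu_0$ and on opposite sides of the
wall, then
\[
I_{\mu_+}(h,\Phi)-I_{\mu_-}(h,\Phi)
=\pm\Res_{w=0}I_{\mu',\mu''}(h/\cD_{IJ},\Phi),
\]
with a sign which does not depend on $h$ or $\Phi$.
\end{lem}
\pf The $\mu_0$-semistable parabolic bundles with a trivialisation of
$L_{o,1}$ form the quotient stack of a smooth variety $Y$ by a
projective linear group, and $Y$ has a projective good quotient. Those
which are not stable are the extensions, in either order, of bundles
$V'\in M_{\mu'}$ and $V''\in M_{\mu''}$. The non-split extensions are
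$\mu_+$-stable for one order and $\mu_-$-stable for the other
\cite{BH}, \cite[\S7]{T2}. Only the sums $V'\oplus V''$ have non-trivial
automorphisms. These form the group $\C^*$ scaling $V''$, which acts on
$L_{o,l}$ with weight one.

We use Thaddeus' master space $\mathbf M$ \cite[\S3]{T2}. Here it is the
geometric invariant theory quotient of the bundle
$\PP(\cO\oplus L_{o,l})$ over $Y$, linearised so that the unstable
points are the $\mu_+$-unstable bundles in one of the two distinguished
sections and the $\mu_-$-unstable bundles in the other. The group acts
freely on the remaining points. So $\mathbf M$ is smooth and projective
and carries the family $V$.

Scaling the fibres of $\PP(\cO\oplus L_{o,l})$ gives an action of $\C^*$
on $\mathbf M$ and on $V$, with equivariant parameter $w$. The action is
free outside the fixed locus, which has three parts. Two are the
divisors $M_{\mu_\pm}$, which have normal weights $\pm1$ in some order,
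and over which the action on $V$ is trivial. The third is
$M_{\mu'}\times M_{\mu''}$. There $V=V'\oplus V''\tw w$, and the normal
bundle is $N'\tw w\oplus N''\tw{-w}$, where $N'$ and $N''$ are the
bundles of parabolic extensions. In K-theory
\begin{align*}
N'&=-\pi_!\Hom(V',V'')+\sum_y\sum_{i<j}L_{y,i}^*\otimes L_{y,j},\\
N''&=-\pi_!\Hom(V'',V')+\sum_y\sum_{j<i}L_{y,j}^*\otimes L_{y,i},
\end{align*}
where $i\in I_y$ and $j\in J_y$. Serre duality gives
\[
N'+(N'')^*=\sum_{y\in P}m_y\Hom(V'_y,V''_y),
\]
so the equivariant Euler class of the normal bundle is the value of
$\pm\cD_{IJ}$.

The localisation formula \cite{EG} for $\mathbf M\times S\to S$ holds
after inverting $w$ alone. Indeed, the equivariant Chow groups of the
complement of the fixed locus vanish in large codimension, since the
action there is free, and each Euler class is a power of $w$ up to sign
and nilpotents. Apply the formula to each homogeneous component of
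$h(z+c_1(L_{y,i}))\Phi(V\tw z)$. The integral over $\mathbf M$ involves
no negative powers of $w$, so taking the coefficient of $w^{-1}$ proves
the lemma. \done

\begin{thm}\label{comp}
There is a unit $H_n\in\Lambda_n$ such that
\[
I_\mu(h,\Phi)=I_\mu(h^\phi H_n,\Psi)
\]
for all $h\in\Lambda_n$ and all weights $\mu$ which lie on no wall.
\end{thm}
\pf First let $n=1$, and write $I_d$ for $I_\mu$ and $x_y$ for
$x_{y,1}$. Translation of $\Pic^d\Sigma$ by $\cO(y-o)$ pulls $V$ back to
\[
V\otimes\cO(y-o)=V+L_{y,1}\boxtimes\cO_y-L_{o,1}\boxtimes\cO_o
\]
and preserves each of the line bundles $L_{y',1}$. Hence
\[
I_d(h,\Phi)=I_d\big(h\,U_y(x_y)/U_o(x_o),\Phi\big).
\]
So $I_d(\,\cdot\,,\Phi)$ vanishes on the ideal generated by
$U_y(x_y)-U_o(x_o)$. By (\ref{phi}) this element is a unit times
$x_y-\phi_y(x_o)$. The same argument applies to $\Psi$, and we obtain
\[
I_d(h,\Phi)=h\big((\phi_y(z))_{y\in P}\big)\,I_d(1,\Phi),\qquad
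I_d(h,\Psi)=h(z,\dots,z)\,I_d(1,\Psi).
\]
If $\theta$ is the class of the theta divisor, then in cohomology
$c(\pi_!V)=\exp(-\theta)$ and $\pi_*\ch_2(V)=-\theta$. So modulo
$\mathfrak a$ and $z$ the series $I_d(1,\Psi)$ is
$(-\epsilon_1-r\epsilon_2)^g$ in case (a) and $(-1)^g$ in case (b), and
the same is true of $I_d(1,\Phi)$. Therefore
\[
\rho(z)=I_d(1,\Phi)/I_d(1,\Psi)
\]
is a unit of $\Lambda[[z]]$. It does not depend on $d$, because
tensoring with $\cO(o)$ multiplies numerator and denominator by
$U_o(z)$. This proves the theorem for $n=1$, with $H_1=\rho(x_o)$.

For general $n$ put
\[
H_n=\prod_{i=1}^n\rho(x_{o,i})\ \prod_{y\in P}\prod_{i<j}
\left(\frac{\phi_y(x_{y,i})-\phi_y(x_{y,j})}{x_{y,i}-x_{y,j}}\right)^{-m_y}.
\]
The divided differences are congruent to $1$ modulo $\mathfrak a$. So
$H_n$ is a unit, and it is symmetric in the variables at each point of
$P$. Let $n\geq2$, assume the theorem in smaller ranks, and set
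\[
E_\mu(h)=I_\mu(h,\Phi)-I_\mu(h^\phi H_n,\Psi).
\]

We first show that $E_\mu$ does not change across a wall. By induction
\[
I_{\mu',\mu''}(h,\Phi)=I_{\mu',\mu''}(h^\phi H_{n'}H_{n''},\Psi)
\]
when $h=h'h''$. The substitution $h\mapsto h^\phi$ preserves
$\mathfrak n$, and it fixes $z$ and $w$ because $\phi_o(x)=x$. The
products $h'h''$ span (\ref{ring}) over $\Lambda[[z,w]][w^{-1}]$, so the
identity holds for every $h$ in (\ref{ring}). Apply it to $h/\cD_{IJ}$
and note that
\[
H_{n'}H_{n''}/\cD_{IJ}^\phi=H_n/\cD_{IJ}.
\]
Lemma \ref{wall} then gives $E_{\mu_+}=E_{\mu_-}$. The weights of a
given degree form a convex set, in which a general path meets the walls
one at a time. So $E_\mu=E_d$ depends only on $d$.

Let $y\neq o$. By Lemma \ref{hecke}(ii), $E_d(h)=0$ whenever $h$ is
symmetric in two consecutive variables at $y$. In particular $E_d$ is
alternating in the variables at $y$. Lemma \ref{hecke}(i) and
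(\ref{phi}) give $E_{d+1}(h)=E_d(U_y(x_{y,1})\gamma h)$. Combining these
facts, we find
\[
E_d\big(U_y(x_{y,i})\,h\big)=(-1)^{n-1}E_{d+1}(h)
\]
for all $i$ and all $y\neq o$. The right hand side depends on neither
$i$ nor $y$. Choose distinct points $y,y'\in P\setminus\{o\}$. Then
$E_d$ vanishes on the ideal generated by the elements
$U_y(x_{y,i})-U_{y'}(x_{y',1})$, or equivalently by the elements
\[
x_{y,i}-\phi_y\big(\phi_{y'}^{-1}(x_{y',1})\big)\qquad(1\leq i\leq n).
\]
Modulo this ideal every $h$ is congruent to a series which does not
involve the variables at $y$. Such a series is symmetric in $x_{y,1}$
and $x_{y,2}$, so $E_d(h)=0$. \done

\begin{cor}\label{diag}
Take $\Phi$ of type {\rm(a)} with $S=M_\mu$ and $W=-V^*$. Let $G$ be a
polynomial in the $x_{y,i}$ with integer coefficients such that
$I_\mu(G^\phi h,\Psi)=0$ for all $h\in\Lambda_n$. Then
\[
G\big(z+c_1(L_{y,i})\big)=0\quad\mbox{in }CH^*(M_\mu)[z].
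\]
The same statement holds after tensoring everything with $\Q$.
\end{cor}
\pf Let $D=\dim M_\mu$. On $M_\mu\times S$ the complex of parabolic
homomorphisms from the second universal bundle to the first is
represented by a map of vector bundles $E_0\to E_1$, with
\[
E_1-E_0=\pi_!(V\otimes W)+\sum_y\sum_{i<j}L_{y,j}\boxtimes L_{y,i}^*.
\]
This class has rank $D-1$. By stability the map is injective off the
diagonal and has one-dimensional kernel on it. Its derivative normal to
the diagonal, with values in $\Hom(\ker,\mathrm{coker})$, is the
Kodaira--Spencer isomorphism. So the degeneracy scheme is the reduced
diagonal, whose class is $c_D(E_1-E_0)$ by Porteous' formula (cf.
\cite{ES,B}). Because the rank is $D-1$, this Chern class is unchanged
by twisting with a line bundle. The diagonal is therefore
\[
\sum_kh_k\big(z+c_1(L_{y,i})\big)\,c_k\big(\pi_!(V\tw z\otimes W)\big)
\]
for certain polynomials $h_k$ with coefficients in $CH^*(S)$.

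By Theorem \ref{comp} and the hypothesis, $I_\mu(Gh_k,\Phi)=0$ in
$\Lambda[[z]]$. This already holds in
$CH^*(S)[\epsilon_1,\epsilon_2][[z]]$, since the monic polynomial
$\epsilon_1+r\epsilon_2$ is not a zero divisor. Take the coefficient of
$\epsilon_1^0\epsilon_2^k$ and sum over $k$. The result says that the
diagonal correspondence sends $G(z+c_1(L_{y,i}))$ to zero. \done

\section{The Pontryagin Ring: Proof of Theorems \ref{inj}, \ref{van}
and \ref{all}}
From now on $n\geq2$ and $d$ is coprime to $n$. We begin with the
structure of $\cZ$. Let $Z_s\subset CH_0(\Sigma^s)$ be the subgroup
generated by the cycles $(y_1-o)\times\dots\times(y_s-o)$. It is a
direct summand, complementary to the subgroup generated by the points
with some coordinate equal to $o$. The ring $\cZ$ is graded by degree in
$t$. Its part of degree $s$ is a direct sum, over all sequences
$k_1\leq\dots\leq k_s$, of the coinvariants of $Z_s$ under the
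permutations preserving the sequence.

We have $Z_0=\Z$ and $Z_1=\Jac\Sigma$. For $s\geq2$ the group $Z_s$ is
divisible, being a quotient of $(\Jac\Sigma)^{\otimes s}$. It also lies
in the kernel of the Albanese map, which has no torsion by Roitman's
theorem \cite{R}. So it is a $\Q$-vector space, and hence
\begin{equation}\label{tors}
\mbox{all the torsion of $\cZ$ lies in degree one.}
\end{equation}

Let $\mathcal F$ be the ring of polynomials in the variables $x_{y,i}$
generated by the $p(x_{y,1},\dots,x_{y,n})$ with $p\in\cA$ and
$y\in\Sigma$. Evaluation on Chern roots is a surjection
$\mathcal F\to R$, which we write $F\mapsto F(V)$. Let $F^t$ be the
result of substituting $x_{y,i}+\sum_kt_k(y)x_{y,i}^k$ for $x_{y,i}$ in
$F$, and put
\[
\Theta(F)=\big[\,F^t|_{x_{y,i}=X_i}\big]\in\bar R\otimes\Z[t].
\]
A homogeneous $p\in\cA$ is a polynomial in the differences $X_i-X_j$.
Hence for homogeneous $p_1,\dots,p_s\in\cA$ and
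$F=\prod_jp_j(x_{y_j,1},\dots,x_{y_j,n})$ we have
\begin{equation}\label{lead}
\Theta(F)=[p_1\cdots p_s]\otimes\prod_j\big(1+t_1(y_j)\big)^{\deg p_j}
+\mbox{terms of higher degree in }\bar R.
\end{equation}

\begin{prop}\label{main}
Let $F\in\mathcal F$.

{\rm(i)} $F(V)$ is a torsion class if and only if the image of
$\Theta(F)$ in $\bar R\otimes\cZ$ is zero.

{\rm(ii)} If this image is zero, and $\Theta(F)\in\bar R\otimes\Z[t]$
has no terms of degree one in $t$, then $F(V)=0$.
\end{prop}

Part (i) is Theorem \ref{all}. For Theorem \ref{inj} take $o=y$ and
$F=p(x_{o,1},\dots,x_{o,n})$. Then $\Theta(F)=[p]\otimes1$, so $[p]=0$
implies $p(y)=0$ by (ii). If $F$ is homogeneous of degree greater than
$e$, then $\Theta(F)=0$ by (\ref{lead}) and the vanishing of $\bar R$
above degree $2e$ \cite[Thm. 7]{EK}. So Theorem \ref{van} also follows
from (ii).\medskip

\noindent{\bf Proof of Proposition \ref{main}: }
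Enlarge $P$ to contain every point which occurs in $F$, and choose $\mu$
with all entries close to $d/(n|P|)$. Then $M_\mu$ is the fibre product
of the flag bundles of the $V_y$ over the moduli space $\und$ of stable
bundles with varying determinant. In particular $CH^*(\und)$ injects
into $CH^*(M_\mu)$. The class $F(V)$ is defined on $\und$ as well. Its
pull-back under the finite \'etale cover $\mnd\times\Jac\Sigma\to\und$
comes from $\mnd$, so it is torsion on $\und$ if and only if it is
torsion on $\mnd$. In the same way, the classes $a_r$ on $M_\mu$
generate a copy of $\bar R$ in $H^*(M_\mu)$.

Suppose that the image of $\Theta(F)$ in $\bar R\otimes\cZ$ is zero. For
$\zeta\in CH^*(M_\mu)$ consider the series of intersection numbers
\[
B_\zeta=\int_{M_\mu}\zeta\cdot F^t\big(z+c_1(L_{y,i})\big)\in\Z[t][[z]].
\]
In cohomology the class $u=z+c_1(V_y)/n$ does not depend on $y$, and the
elementary symmetric functions of the classes $z+c_1(L_{y,i})-u$ at $y$
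are $0,a_2,\dots,a_n$. Since the elements of $\cA$ are invariant under
translation, the cohomology class of $F^t(z+c_1(L_{y,i}))$ is obtained
from $\Theta(F)$ by the substitution
\[
t_k(y)\mapsto\sum_{j\geq k}\binom jk u^{j-k}t_j(y).
\]
This substitution preserves the degree in $t$ and the relations defining
$\cZ$. So the coefficients of $B_\zeta$ vanish in $\cZ\otimes\Q$. Under
the hypothesis of (ii) they also have no terms of degree one, and then
they vanish in $\cZ$ by (\ref{tors}).

Take $\Phi$ as in Corollary \ref{diag} and write
$\phi(x)=x+\sum_{k\geq0}\tau_kx^k$. The $\tau_k$ are classes on
$\Sigma\times S$ which restrict to zero at $o$. Correspondences respect
rational equivalence, so
\[
t_k(y)\mapsto\tau_k|_{\{y\}\times S}
\]
defines a ring homomorphism $\cZ\to\Lambda$. It takes $F^t$ to $F^\phi$,
since $\tau_0$ has no effect on $F$. For every $h\in\Lambda_n$ the class
$h(z+c_1(L_{y,i}))\Psi(V\tw z)$ is a power series in $z$ with
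coefficients in the image of $CH^*(M_\mu)\otimes\Lambda$. Each
coefficient of $I_\mu(F^\phi h,\Psi)$ is therefore a $\Lambda$-linear
combination of images of coefficients of the $B_\zeta$. So
$I_\mu(F^\phi h,\Psi)$ vanishes after tensoring with $\Q$, and vanishes
integrally under the hypothesis of (ii). Corollary \ref{diag} now proves
(ii) and one direction of (i).

For the other direction we use rational coefficients, and suppose that
$F(V)=0$. Let $S_0$ be a smooth connected projective variety and let
$\phi(x)=x+\sum_{k\geq1}\tau_kx^k$ be any polynomial whose coefficients
$\tau_k\in CH^{>0}(\Sigma\times S_0)$ restrict to zero at $o$. We claim
that
\begin{equation}\label{claim}
\Theta(F)\mapsto0\ \mbox{ in }\bar R\otimes CH^*(S_0)
\ \mbox{ under }\ t_k(y)\mapsto\tau_k|_{\{y\}\times S_0}.
\end{equation}
Let $S=S_0\times(\PP^N)^{N-1}$, with hyperplane classes
$\delta_2,\dots,\delta_N$, and take $\Phi$ of type (b) with
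\[
Q'=q\circ\phi^{-1},\qquad q(x)=x+\sum_{k=2}^N\delta_k\frac{x^{k-1}}{(k-1)!}.
\]
The series attached to this $\Phi$ in \S2 is the given $\phi$, and
\[
\Psi(E)=\exp\Big(\pi_*\ch_2(E)+\sum_{k=2}^N\delta_k\pi_*\ch_k(E)\Big).
\]
As $h\mapsto h^\phi H_n$ is a bijection of $\Lambda_n$, Theorem
\ref{comp} gives $I_\mu(F^\phi h,\Psi)=0$ for all $h$. Write
$F^\phi=\sum_\alpha\lambda_\alpha F_\alpha$, where the
$\lambda_\alpha\in CH^*(S_0)\otimes\Q$ are linearly independent and the
$F_\alpha$ are rational polynomials, symmetric in the variables at each
point. Compare coefficients of the monomials in the $\delta_k$, and let
$N$ grow. We find that $F_\alpha(z+c_1(L_{y,i}))$ pairs to zero with the
subalgebra $\mathcal T\subset H^*(M_\mu)$ generated by the
$c_1(L_{y,i})$ and the $\pi_*\ch_k(V)$.

Let $G_\alpha$ be obtained from $F_\alpha$ by replacing every $x_{y,i}$
with $x_{o,i}$. This does not change the cohomology class. Now return to
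the data of Corollary \ref{diag}. For these data the substitution
$h\mapsto h^\phi$ fixes $G_\alpha$, and $\Psi(V\tw z)$ is a series over
$\Lambda$ in $z$ and the Chern classes of $\pi_!V$. The cohomology
classes of the latter lie in $\mathcal T$ by the
Grothendieck--Riemann--Roch theorem. So the corollary applies and gives
$G_\alpha(z+c_1(L_{o,i}))=0$. Passing to cohomology and putting
$z=-c_1(V_o)/n$ proves (\ref{claim}).

Finally take $S_0=\Sigma^{N\times N}$, with factors indexed by pairs
$(k,j)$, and let $\tau_k$ be the divisor class which restricts at $y$ to
$\sum_j\mathrm{pr}_{k,j}^*(y-o)$. Consider the summand of $\cZ$ which
has degree $s_k$ in the variables $t_k(y)$, where $N$ is larger than all
the $k$ and $s_k$ involved. Restrict to the subproduct of $S_0$ in which
the coordinates with $j>s_k$ are held fixed, and take the part of
codimension $\sum s_k$. This kills the other summands of $\cZ$. On the
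given summand it is the symmetrisation map from coinvariants to
invariants, which is injective over $\Q$. So (\ref{claim}) implies that
$\Theta(F)$ vanishes in $\bar R\otimes\cZ$. \done

\section{The Pontryagin Ring: Proof of Theorem \ref{top}}
We need the following consequence of \cite{EK} and \cite{LMP}.

\begin{lem}\label{one}
The part of $\bar R$ of cohomological degree $2e$ has dimension one.
\end{lem}
\pf It is non-zero by \cite[Thm. 2]{EK}. Put $m=(n-1)(g-1)$, so that
$\dim\mnd=e+m$. The Chern degree of a monomial in the generators
$a_r,b_r^k,f_r$ is the sum of the subscripts $r$ of its factors. By
\cite[Thm. 0.2]{LMP}, a monomial of Chern degree less than $e+2m$
integrates to zero over $\mnd$. The generators have cohomological
degrees $2r$, $2r-1$ and $2r-2$, with $r\geq2$. So every monomial of
cohomological degree $2m$ other than $f_2^m$ has Chern degree less than
$2m$. By Poincar\'e duality, a class in $\bar R$ of degree $2e$ is
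therefore determined by its pairing with $f_2^m$. \done

The group $CH_0(\Sigma^k)$ is the direct sum of copies of $Z_{|I|}$
indexed by the subsets $I\subseteq\{1,\dots,k\}$. Taking coinvariants
under the symmetric group shows that
\[
\iota_k:CH_0(\Sigma^{(k)})\otimes\Q\to\cZ\otimes\Q,\qquad
y_1+\dots+y_k\mapsto\prod_j\big(1+t_1(y_j)\big),
\]
is well defined and injective.

Suppose that $n\geq3$. By Theorem \ref{all}, Lemma \ref{one} and
(\ref{lead}), $R^e\otimes\Q$ is isomorphic to the subspace of
$CH_0(\Sigma^{(e)})\otimes\Q$ spanned by the divisors $\sum_jr_jy_j$ of
degree $e$ for which $a_{r_1}\cdots a_{r_s}\neq0$. Since $e\geq2g-1$,
the variety $\Sigma^{(e)}$ is a projective bundle over $\Pic^e\Sigma$
and has the same group of zero-cycles. Choose one non-zero monomial
$a_{r_1}\cdots a_{r_s}$ with $\sum r_j=e$. It has $s\geq e/n\geq g$
factors. The map
\[
\Sigma^s\to\Pic^e\Sigma,\qquad(y_1,\dots,y_s)\mapsto\sum_jr_jy_j,
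\]
is then surjective, because its derivative at a general point is
surjective. So the subspace is the whole of
$CH_0(\Pic^e\Sigma)\otimes\Q$.

If $n=2$ then $\cA\otimes\Q$ is generated by $\beta=(X_1-X_2)^2$. The
map
\[
CH_0(\Sigma^{(k)})\otimes\Q\to R^{2k}\otimes\Q,\qquad
y_1+\dots+y_k\mapsto\beta(y_1)\cdots\beta(y_k),
\]
is induced by a correspondence and is surjective. Compose it with the
homomorphism of Theorem \ref{all}. By (\ref{lead}) the term of lowest
degree in $\bar R$ is $[\beta]^k$ times the composite of $\iota_k$ with
the substitution $t_1(y)\mapsto2t_1(y)+t_1(y)^2$. This substitution is
defined on $\cZ$, being induced by diagonal maps. It is injective on the
image of $\iota_k$, since it multiplies the terms of lowest degree in
$t$ by a power of $2$. As $[\beta]^k\neq0$ for $k\leq g-1$, the proof is
complete. \done

\section{The Pontryagin Ring: Proof of Theorem \ref{FP}}
Put
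\[
\psi_k=\sum_{i<j}(X_i-X_j)^{2k},\qquad\cD=\prod_{i<j}(X_i-X_j),
\]
and for $p\in\cA\otimes\Q$ let $p(\kappa)$ be the average of $p(y)$ over
the $2g-2$ points of $K$. By (\ref{pont}) the class $\psi_k(\kappa)$ is
a non-zero multiple of $\ch_{2k}(T)$, and these classes generate the
Pontryagin ring over $\Q$. We first show that one of them survives in
the top degree.

\begin{prop}\label{che}
$[\psi_{e/2}]\neq0$. Equivalently, $\ch_e(T)\neq0$ in $H^*(\mnd)$.
\end{prop}
\pf Let $Y_j=X_j-X_{j+1}$, and let $p\in\cA$ be homogeneous of degree
$e$. The residue formula of \cite{JK}, in the form given in
\cite[Thm. 3 and Prop. 9]{EK}, expresses $\int_{\mnd}[p]\exp f_2$ as a
non-zero constant times a sum of residues
\[
\Res_{Y_1=0}\cdots\Res_{Y_{n-1}=0}\ \frac{p}{\cD^{2g-2}}\
\prod_{j=1}^{n-1}\frac{\exp(\beta_jY_j)}{1-\exp(-Y_j)}
\]
with constants $\beta_j$. As $p/\cD^{2g-2}$ is homogeneous of degree
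zero, each of these residues equals
\begin{equation}\label{res}
\Res_{Y_1=0}\cdots\Res_{Y_{n-1}=0}\ \frac{p}{\cD^{2g-2}\,Y_1\cdots Y_{n-1}}.
\end{equation}

Following Szenes \cite{Sz}, we describe (\ref{res}) in a way which
allows a change of basis. Let $\mathcal C$ be the complement of
$\{\cD=0\}$ in the hyperplane $\sum X_i=0$ of $\C^n$. By Arnold's
theorem \cite{A}, the products of $n-1$ forms $d\log(X_i-X_j)$ span a
space of dimension $(n-1)!$ which maps isomorphically onto
$H^{n-1}(\mathcal C,\C)$. For a regular function $G$ on $\mathcal C$,
let $\tr G$ be the trace of the endomorphism of this space which sends
$\omega$ to the cohomology class of $G\omega$. The functional $\tr$ is
invariant under permutations of the $X_i$.

To an ordering $\nu=(\nu_1,\dots,\nu_n)$ of $1,\dots,n$ attach the form
\[
\omega_\nu=\bigwedge_{i=1}^{n-1}d\log(X_{\nu_i}-X_{\nu_{i+1}}).
\]
To a maximal nested family of subsets of $\{1,\dots,n\}$, called
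clusters, attach the usual compact torus in $\mathcal C$ on which the
points of each cluster are much closer to one another than to the other
points. The integral of $\omega_\nu$ over this torus is
$\pm(2\pi\sqrt{-1})^{n-1}$ if every cluster is an interval of $\nu$.
Otherwise it is zero, as one sees by shrinking a cluster which is not an
interval. We obtain two pairs of dual bases, up to these constants, of
$H^{n-1}(\mathcal C)$ and $H_{n-1}(\mathcal C)$.

For the first pair take the $(n-1)!$ orderings with $\nu_n=n$, and as
clusters the final segments of $\nu$. This shows that
$\tr(p/\cD^{2g-2})$ is $(n-1)!$ times (\ref{res}). By symmetry it is
therefore enough to prove that $\tr G>0$ for
\[
G=(X_1-X_2)^e/\cD^{2g-2}.
\]
For the second pair take the $(n-1)!$ orderings with $\nu_a=1$ and
$\nu_{a+1}=2$ for some $a$. As proper clusters take the intervals of
$\nu$ which end at $1$ or begin at $2$. Put
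\[
u_i=\frac{X_{\nu_i}-X_1}{X_2-X_1}\quad(i\leq a),\qquad
v_j=\frac{X_2-X_{\nu_j}}{X_2-X_1}\quad(j>a),
\]
so that $u_a=v_{a+1}=0$. On the corresponding torus
$1\gg|u_1|\gg\dots\gg|u_{a-1}|$ and $1\gg|v_n|\gg\dots\gg|v_{a+2}|$. The
contribution of $\nu$ to $\tr G$ is the constant term of the expansion
in this region of
\[
\frac{\Big(\prod_{i<i'\leq a}(u_i-u_{i'})\ \prod_{a<j'<j}(v_j-v_{j'})\
\prod_{i\leq a<j}(1-u_i-v_j)\Big)^{2-2g}}
{\prod_{i<a}(1-u_{i+1}/u_i)\ \prod_{j>a+1}(1-v_{j-1}/v_j)}.
\]
Every factor expands with non-negative coefficients. The first two
products in the numerator contribute a leading monomial with
non-positive exponents, and the third contributes every monomial with
non-negative exponents. So each constant term is positive. \done

Suppose now that $\xi\neq0$. Then $g\geq3$, since a curve of genus two
is hyperelliptic. Hence $e/2>\binom n2$, and by Newton's identities
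$\psi_{e/2}$ is a polynomial in the $\psi_k$ with $k<e/2$. By
Proposition \ref{che} and Lemma \ref{one} there is a partition
$e/2=k_1+\dots+k_s$ with $s\geq2$ such that
\[
[\psi_{k_1}\cdots\psi_{k_s}]=c\,[\psi_{e/2}],\qquad c\neq0.
\]
The class
\[
\eta=\psi_{k_1}(\kappa)\cdots\psi_{k_s}(\kappa)-c\,\psi_{e/2}(\kappa)
\]
is homologically trivial. Write $\mathrm{av}$ for the average over
$y\in K$. By (\ref{lead}) the image of $\eta$ in $\bar R\otimes\cZ$ is
\[
c\,[\psi_{e/2}]\otimes\Big(\prod_j\mathrm{av}\big((1+t_1(y))^{2k_j}\big)
-\mathrm{av}\big((1+t_1(y))^e\big)\Big).
\]
The part of the second factor which has degree two in $t$ is
\[
4\Big(\sum_{i<j}k_ik_j\Big)
\Big(\mathrm{av}\big(t_1(y)\big)^2-\mathrm{av}\big(t_1(y)^2\big)\Big),
\]
a non-zero rational multiple of the image of $\xi$. The cycle $\xi$ is
symmetric and both its projections to $\Sigma$ vanish. So it is a
non-zero invariant element of the $\Q$-vector space $Z_2$, and its image
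in the coinvariants is non-zero. By Theorem \ref{all} we have
$\eta\neq0$. Clearing denominators gives a non-zero homologically
trivial element of the Pontryagin ring.

Conversely suppose that $\xi=0$. The map $(y,y')\mapsto p(y)p'(y')$ is
induced by a correspondence, and applying it to $\xi$ gives
$p(\kappa)p'(\kappa)=(pp')(\kappa)$. So over $\Q$ every element of the
Pontryagin ring has the form $p(\kappa)$. If it is homologically trivial
then $[p]=0$, and $p(\kappa)=0$ by Theorem \ref{inj}. It remains to show
that the Pontryagin ring has no torsion.

Choose $o\notin K$ so that $K-(2g-2)o$ has infinite order in
$\Jac\Sigma$; this excludes only countably many points. By (\ref{pont})
any element of the Pontryagin ring is $F(V)$ for some $F\in\mathcal F$
which involves only the points of $K$ and is invariant under
permutations of them. The part of $\Theta(F)$ of degree one in $t$
therefore has the form
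\[
\sum_k\zeta_k\otimes\sum_{y\in K}t_k(y),\qquad\zeta_k\in\bar R.
\]
By the choice of $o$, the sums $\sum_{y\in K}t_k(y)$ are linearly
independent in $\cZ\otimes\Q$. If $F(V)$ is torsion then Proposition
\ref{main}(i) forces every $\zeta_k$ to vanish, and Proposition
\ref{main}(ii) gives $F(V)=0$. This completes the proof of Theorem
\ref{FP}. \done

\begin{thebibliography}{99}
\bibitem{A} V.I.Arnold {\em The cohomology ring of the colored braid
group} Math. Notes {\bf 5} (1969) 138-140.
\bibitem{AB} M.F.Atiyah and R.Bott {\em The Yang-Mills equations over
Riemann surfaces} Philos. Trans. Roy. Soc. London Ser. A {\bf 308}
(1983) 523-615.
\bibitem{B} A.Beauville {\em Sur la cohomologie de certains espaces de
modules de fibr\'es vectoriels} arXiv:alg-geom/9202024.
\bibitem{BH} H.U.Boden and Y.Hu {\em Variations of moduli of parabolic
bundles} Math. Ann. {\bf 301} (1995) 539-559.
\bibitem{E} R.Earl {\em The Mumford relations and the moduli of rank
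three stable bundles} Compositio Math. {\bf 109} (1997) 13-48.
\bibitem{EK} R.Earl and F.Kirwan {\em The Pontryagin rings of moduli
spaces of arbitrary rank holomorphic bundles over a Riemann surface}
J. London Math. Soc. {\bf 60} (1999) 835-846. Statements are numbered as
in arXiv:alg-geom/9709012.
\bibitem{EK2} R.Earl and F.Kirwan {\em Complete sets of relations in the
cohomology rings of moduli spaces of holomorphic bundles and parabolic
bundles over a Riemann surface} Proc. London Math. Soc. {\bf 89} (2004)
570-622.
\bibitem{EG} D.Edidin and W.Graham {\em Localization in equivariant
intersection theory and the Bott residue formula} Amer. J. Math.
{\bf 120} (1998) 619-636.
\bibitem{ES} G.Ellingsrud and S.A.Str{\o}mme {\em Towards the Chow ring
of the Hilbert scheme of $\PP^2$} J. Reine Angew. Math. {\bf 441} (1993)
33-44.
\bibitem{GW} E.A.Gamse and J.Weitsman {\em Geometry of the intersection
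ring and vanishing relations in the cohomology of the moduli space of
parabolic bundles on a curve} arXiv:1502.00678.
\bibitem{GG} M.Green and P.Griffiths {\em An interesting 0-cycle} Duke
Math. J. {\bf 119} (2003) 261-313.
\bibitem{JK} L.C.Jeffrey and F.C.Kirwan {\em Intersection theory on
moduli spaces of holomorphic bundles of arbitrary rank on a Riemann
surface} Ann. of Math. {\bf 148} (1998) 109-196.
\bibitem{K} F.C.Kirwan {\em The cohomology rings of moduli spaces of
bundles over Riemann surfaces} J. Amer. Math. Soc. {\bf 5} (1992)
853-906.
\bibitem{LMP} W.Lim, M.Moreira and W.Pi {\em On the Chern filtration for
the moduli of bundles on curves} arXiv:2410.24008.
\bibitem{MS} V.B.Mehta and C.S.Seshadri {\em Moduli of vector bundles on
curves with parabolic structures} Math. Ann. {\bf 248} (1980) 205-239.
\bibitem{Mo} M.Moreira {\em On the intersection theory of moduli spaces
of parabolic bundles} arXiv:2503.08898.
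\bibitem{N} P.E.Newstead {\em Characteristic classes of stable bundles
of rank 2 over an algebraic curve} Trans. Amer. Math. Soc. {\bf 169}
(1972) 337-345.
\bibitem{R} A.A.Roitman {\em The torsion of the group of 0-cycles modulo
rational equivalence} Ann. of Math. {\bf 111} (1980) 553-569.
\bibitem{SV} O.Schiffmann and E.Vasserot {\em On the pure part of the
cohomology of character varieties} arXiv:2611.18560.
\bibitem{Sz} A.Szenes {\em Iterated residues and multiple Bernoulli
polynomials} Internat. Math. Res. Notices (1998) 937-956.
\bibitem{ST} A.Szenes and O.Trapeznikova {\em The parabolic Verlinde
formula: iterated residues and wall-crossings} arXiv:2112.15149.
\bibitem{TW} C.Teleman and C.T.Woodward {\em The index formula for the
moduli of $G$-bundles on a curve} Ann. of Math. {\bf 170} (2009)
495-527.
\bibitem{T1} M.Thaddeus {\em Conformal field theory and the cohomology
of the moduli space of stable bundles} J. Differential Geom. {\bf 35}
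(1992) 131-149.
\bibitem{T2} M.Thaddeus {\em Geometric invariant theory and flips}
J. Amer. Math. Soc. {\bf 9} (1996) 691-723.
\bibitem{W} E.Witten {\em Two dimensional gauge theories revisited}
J. Geom. Phys. {\bf 9} (1992) 303-368.
\end{thebibliography}
\end{document}
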